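\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\renewcommand{\arraystretch}{1.4}

\begin{document}

\title{The four loop logarithm in the magnetic coupling of hot QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beyond the Debye length hot QCD reduces to a 3d gauge theory, whose coupling $g_M$ has been matched to the electrostatic parameters $g_E$ and $m_E$ up to three loops. We obtain the next term of the weak coupling expansion, the four loop logarithm. With $x=g_E^2N/(16\pi m_E)$ and $L=\ln(\mu/2m_E)$,
\[
g_M^2(\mu)=g_E^2\Big[1-\tfrac13x-\tfrac{17}{18}x^2-\big(\tfrac4{45}L+{\rm const}\big)x^3-\big(\tfrac{676}{675}L+{\rm const}\big)x^4+\dots\Big].
\]
The terms due to the scalar self-couplings are also given. The new ingredient is the two loop coefficient of $\Tr F^3$ in the magnetostatic action. The constants are not computed here.
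\end{abstract}

\section{Introduction}

A weakly coupled gluon plasma has three scales, $2\pi T$, $gT$ and $g^2T$. The first two can be removed in perturbation theory. This leads first to electrostatic QCD (EQCD) and then to magnetostatic QCD (MQCD), a confining three dimensional theory. The coupling $g_M^2$ of the latter is the unit in which the spatial string tension and the magnetic screening masses are measured. We take $N$ colours and zero chemical potential.

In the step from EQCD to MQCD each loop costs one power of $g$. The one loop term in $g_M^2$ is found in ref.~\cite{fkrs}. Giovannangeli~\cite{gio} computed the two loop term, and Laine and Schr\"oder~\cite{ls} included the scalar self-couplings. Laine, Schicho and Schr\"oder~\cite{lss} reached three loops, where an infrared divergence appears. They also showed that the operator $\Tr F^3$ renormalizes the coupling of MQCD. The coefficient of this operator is known at one loop~\cite{chapman,ka,lss}. The recent automated matching of such operators~\cite{brs} is also at one loop, and treats the scale $2\pi T$.

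In this note we compute the coefficient of $\Tr F^3$ at two loops and deduce the four loop logarithm in $g_M^2$. We know of no earlier determination of either.

\section{Motivation}

With $D_i=\partial_i-iA_i$, the electrostatic Lagrangian is
\begin{equation}
{\cal L}_E=\frac1{2g_E^2}\Tr F_{ij}^2+\Tr[D_i,A_0]^2+m_E^2\Tr A_0^2+\lambda^{(1)}(\Tr A_0^2)^2+\lambda^{(2)}\Tr A_0^4 .
\end{equation}
Only the mass runs, and we define $m_E$ as the $\overline{\rm MS}$ mass at the scale $2m_E$. The small parameters are
\begin{equation}
x=\frac{g_E^2N}{16\pi m_E}=O(g),\qquad
\lambda=\frac{(N^2+1)\lambda^{(1)}+(2N-3/N)\lambda^{(2)}}{2g_E^2N}=O(g^2).
\end{equation}
Operators omitted from ${\cal L}_E$ change $g_M^2$ at relative order $g^5$~\cite{lss}, which is beyond our accuracy.

Removing $A_0$ gives
\begin{equation}
{\cal L}_M=\frac1{2g_M^2}\Tr F_{ij}^2+c\,{\cal O}+c'\,\Tr(D_iF_{ij})^2+\dots,\qquad
{\cal O}=-i\Tr F_{ij}F_{jk}F_{ki}=\tfrac14f^{abc}F^a_{ij}F^b_{jk}F^c_{ki}.
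\label{LM}
\end{equation}
The dots stand for operators of dimension eight and higher, $A_i$ having dimension one. A field redefinition removes $c'$ and changes only these higher operators.

Because of ${\cal O}$, the coupling $g_M^2$ depends on the $\overline{\rm MS}$ scale $\mu$ of MQCD. The matching is done at $\mu\sim gT$, whereas magnetic observables need $\mu\sim g^2T$. Their relative corrections therefore come in the order
\[
g,\quad g^2,\quad g^3\ln g,\quad g^3,\quad g^4\ln g,\quad g^4,\ \dots
\]
Three loop matching reaches $g^3$. The term $g^4\ln g$ is the largest one left. We shall see that it is purely perturbative and common to all magnetic masses.

\section{Renormalization of the magnetic coupling at four loops}

We work in $d=3-2\epsilon$ dimensions with a background field~\cite{abbott}. By the large mass expansion~\cite{smirnov}, the bare ${\cal L}_M$ is given by the one-particle irreducible graphs of EQCD, with the integrands Taylor expanded in the background field and its momenta. Scaleless integrals vanish.

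We first determine which terms can make $g_M^2$ run. An operator of dimension $2k\ge6$ has a coefficient of order $m_E^{3-2k}$. In minimal subtraction the counterterms are monomials in these coefficients and in $g_M^2$. By dimensional analysis, insertions of operators of dimensions $2k_1,2k_2,\dots$ renormalize $1/g_M^2$ with a factor $(g_M^2)^{K-1}$, where $K=\sum_j(2k_j-3)$. The relative size of such a term is $x^K$.

Without insertions there is no running. One insertion of ${\cal O}$ has $K=3$ and occurs at exactly two loops in MQCD. Everything else has $K\ge5$. The same counting shows that $c$ itself starts to run only at relative order $x^2$. Hence one number controls the running through order $x^4$:
\begin{equation}
\mu\frac{d}{d\mu}\frac1{g_M^2}=\frac{N^2g_M^4\,c}{32\pi^2}\,\big[1+O(x^2)\big].
\label{rg}
\end{equation}
This number was found in ref.~\cite{lss}; see also eq.~(3.10) of ref.~\cite{york}. We confirm it by a different method in section~\ref{running}.

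To go one order beyond ref.~\cite{lss}, we need the right hand side of eq.~(\ref{rg}) at next-to-leading order. In sections~\ref{const}--\ref{ints} we derive
\begin{align}
\frac{g_E^2}{g_M^2}&=1+\frac x3+\Big(\frac{19}{18}+\frac{4\lambda}3\Big)x^2+\dots,\label{two}\\
c&=\frac{N}{1440\pi m_E^3}\Big[1+\Big(\frac{63}5+12\lambda\Big)x+\dots\Big].\label{c}
\end{align}
Eq.~(\ref{two}) is the result of refs.~\cite{gio,ls}. The correction in eq.~(\ref{c}) is new.

The EQCD parameters do not depend on $\mu$. Inserting both equations in eq.~(\ref{rg}) gives
\[
\mu\frac d{d\mu}\frac{g_E^2}{g_M^2}=\frac4{45}x^3\Big[1+\Big(\frac{63}5-\frac23+12\lambda\Big)x+\dots\Big].
\]
Integrating, with $L=\ln(\mu/2m_E)$, we arrive at our main result:
\begin{equation}
\boxed{\begin{aligned}
\frac{g_E^2}{g_M^2(\mu)}={}&1+\frac x3+\Big(\frac{19}{18}+\frac{4\lambda}3\Big)x^2+\Big[\frac4{45}L+z_3\Big]x^3\\
&+\Big[\Big(\frac{716}{675}+\frac{16\lambda}{15}\Big)L+z_4\Big]x^4+O(x^5L^2).
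\end{aligned}}
\label{main}
\end{equation}
The constants $z_3$ and $z_4$ depend only on $N$ and $\lambda^{(1,2)}/g_E^2$. Inverting at $\lambda=0$ gives the formula in the abstract. The counterterm belonging to eq.~(\ref{rg}) is $N^2g_M^4c/(128\pi^2\epsilon)$. So, once $m_E$ is renormalized, the bare $g_E^2/g_M^2$ has the poles
\begin{equation}
\frac1\epsilon\Big[\frac{x^3}{45}+\Big(\frac{179}{675}+\frac{4\lambda}{15}\Big)x^4\Big].
\label{poles}
\end{equation}

The three loop term needs a comment. Our recollection of section~4 of ref.~\cite{lss}, which we could not check against the text, is that the direct calculation there gives $x^3/(6\epsilon)$, and that the excess over $x^3/(45\epsilon)$ is ascribed to a non-perturbative ambiguity of $m_E$. The large mass expansion allows no such excess. Since $g_E$ needs no counterterm, each remaining pole must cancel an ultraviolet pole of MQCD. We have not redone the three loop graphs and cannot say where a difference would arise. This is why we rederive eq.~(\ref{rg}) and quote no value for $z_3$. No three loop result is used in obtaining the logarithms in eq.~(\ref{main}).

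\section{Details of the calculation}

\subsection{A constant background}\label{const}

We take the $A_i$ to be constant, non-commuting matrices, a device familiar from one loop work~\cite{constant}. All graphs are then vacuum graphs. With $\Sigma_{ij}=[A_i,A_j]=iF_{ij}$ we have $\Tr F_{ij}^2=-\Tr\Sigma_{ij}\Sigma_{ij}$ and ${\cal O}=\Tr\Sigma_{ij}\Sigma_{jk}\Sigma_{ki}$.

Consider the two cyclic words in which each letter is contracted with the opposite one:
\[
\omega_2=\Tr A_iA_jA_iA_j,\qquad \omega_3=\Tr A_iA_jA_kA_iA_jA_k .
\]
The operator $\Tr(D_iF_{ij})^2$ does not contain $\omega_3$, because in $[A_i,[A_i,A_j]]$ the contracted letters are at most two places apart. Expanding the commutators,
\begin{equation}
{\cal L}_M=-\ell_2\,\omega_2-\ell_3\,\omega_3+\hbox{other words},\qquad \ell_2=1/g_M^2,\quad \ell_3=c .
\end{equation}
So we need only the coefficient of $\omega_n$, and may drop every factor $A_iA_i$.

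In the graphs without quartic scalar vertices, the two loop colour factors of the two and three point functions are multiples of $N^2\delta^{ab}$ and $N^2f^{abc}$. We may therefore let $N\to\infty$ with $A$ confined to a fixed block, large enough for the words to be independent. Only planar double line graphs~\cite{thooft} survive, with $A$ on a single index loop. A line bordering that loop has momentum $p+A$; the sign of $A$ is immaterial. In the background Feynman gauge the scalar and gluon propagators on such lines become
\begin{equation}
\int_0^\infty\! dt\,e^{-t(p^2+m_E^2)}e^{-2t\,p\cdot A},\qquad
g_E^2\int_0^\infty\! dt\,e^{-tp^2}\big[e^{-2t(p\cdot A+\Sigma)}\big]_{ij}.
\end{equation}

At one loop the Lagrangian is $N\int_p\Tr\ln[(p+A)^2+m_E^2]$. Wick contraction of the Gaussian momentum gives
\[
\ell_n^{(1)}=N\,\frac{2^n(n-1)!}{(2n)!}\int_p\frac1{(p^2+m_E^2)^n},
\]
so that $\ell_2^{(1)}=N/(48\pi m_E)$ and $\ell_3^{(1)}=N/(1440\pi m_E^3)$.

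At two loops there are three graphs. The scalar-gluon figure eight is scaleless. In the scalar figure eight, the field dependence of each loop starts at dimension four, so through dimension six one of the loops is a vacuum tadpole. This graph merely shifts $m_E^2\to m_E^2(1-8\lambda x)$, which gives the $\lambda$ terms in eqs.~(\ref{two}) and (\ref{c}). The sunset graph remains.

\subsection{The sunset graph}

Without background the sunset is $-\frac14g_E^2N^3\int_{p,q}(p+q)^2/[(p^2+m_E^2)(q^2+m_E^2)(p-q)^2]$. One of its index loops is bordered by the two scalars, and we call its contribution $X$. The other two are bordered by a scalar and the gluon, and each contributes $Y$. Thus
\begin{equation}
\ell_n^{(2)}=\tfrac14g_E^2N^2\,(X_n+2Y_n).
\end{equation}
Lines 1 and 2 carry $A$ and have momenta $p$ and $q$. Line 1 is a scalar, and line 2 is a scalar in $X$ and the gluon in $Y$. Line 3 has momentum $q-p$. Each vertex is $v_i+\zeta A_i$, with $(v,\zeta)=(p+q,\,2)$ in $X$ and $(2p-q,\,1)$ in $Y$.

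Let $t_1,t_2,t_3$ be the Schwinger parameters, $U=t_1t_2+t_1t_3+t_2t_3$, $a=-2t_1\,p\cdot A$ and $b=-2t_2\,q\cdot A$. We must average
\begin{equation}
\Tr (v+\zeta A)_i\,\big[e^{\,b-2t_2\Sigma}\big]_{ij}\,(v+\zeta A)_j\,e^{a},
\label{trace}
\end{equation}
where $\Sigma$ is absent in $X$. The Gaussian covariances per component are
\[
\langle pp\rangle=\frac{t_2+t_3}{2U},\qquad\langle qq\rangle=\frac{t_1+t_3}{2U},\qquad\langle pq\rangle=\frac{t_3}{2U}.
\]
Inside a word we write $v$ for $v\cdot A$. The contractions of the letters $a,b,v$ are then
\begin{gather*}
\langle ab\rangle=\gamma=2t_1t_2t_3/U,\qquad \langle aa\rangle=\alpha_1=2t_1-\gamma,\qquad \langle bb\rangle=\alpha_2=2t_2-\gamma,\\
\langle vv\rangle=\nu,\qquad\langle va\rangle=u_1,\qquad \langle vb\rangle=u_2=-\zeta-u_1 .
\end{gather*}
The values of $\nu$ and $u_1$ are given in eq.~(\ref{param}).

\paragraph{Terms without $\Sigma$.} The coefficients of $\omega_n$ in $\Tr e^be^a$ and in $\Tr v\,e^be^a$ are
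\[
T_n=\frac{\gamma^n}{n!^2}+\sum_{k=0}^{n-1}\frac{\gamma^k(\alpha_1^{n-k}+\alpha_2^{n-k})}{k!\,(2n-k)!},\qquad
J_n=\sum_{k=0}^{n-1}\frac{\gamma^k(u_1\alpha_1^{n-1-k}+u_2\alpha_2^{n-1-k})}{k!\,(2n-1-k)!}.
\]
The two factors in $v_iv_i$ contract either with each other or with two opposite letters. So eq.~(\ref{trace}) gives
\begin{equation}
\big[d\,\nu+2(u_1^2\partial_{\alpha_1}+u_2^2\partial_{\alpha_2}+u_1u_2\partial_\gamma)\big]T_n+2\zeta J_n+\frac{\zeta^2\gamma^{n-1}}{(n-1)!^2}.
\label{nospin}
\end{equation}
Using $\alpha_i=2t_i-\gamma$ and $u_1+u_2=-\zeta$ after differentiating, this becomes
$f_n(t_1,u_1)+f_n(t_2,u_2)+\zeta^2\gamma^{n-1}/n!$, where
\begin{equation}
f_2(t,u)=\frac{d\,\nu}6\,t(t+\gamma)-\frac{u^2t}3,\qquad
f_3(t,u)=\frac{d\,\nu}{180}\,t(2t^2+3t\gamma+3\gamma^2)-\frac{u^2t(t+2\gamma)}{30}.
\end{equation}

\paragraph{Terms with $\Sigma$.} Write $z=t_2$ for the gluon parameter. An ordering with $k$ factors $\Sigma$, $l$ letters $b$ and $m$ letters $a$ has weight $(-2z)^k/[(k+l)!\,m!]$. One $\Sigma$ between two $v$'s vanishes by antisymmetry. The table lists all other cases.

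The second column shows which parts of the two vertices are taken; ``$A,v$'' includes a factor 2 for the mirror image. The letters $e,e'$ run over the $a$'s and $b$'s that can occupy those places in the cyclic word.
\begin{center}\small
\begin{tabular}{|c|c|c|l|l|}\hline
$k$&vertices&$n=2$&words for $n=3$&$n=3$\\\hline
1&$A,v$&$4zu_1$&$A_ibbA_ive-A_ibvA_iee'$&$\frac z3[(2\alpha_2+3\gamma)u_1-2\gamma u_2]$\\
1&$A,A$&$2z$&$-A_ibA_jA_ibA_j$&$\frac z3\alpha_2$\\
2&$A,v$&0&$A_ibA_kA_ivA_k$&$\frac43z^2u_2$\\
2&$v,v$&0&$vA_kbbA_kv+A_kvvA_kee'$&$\frac13z^2(3u_1^2+4u_1u_2+2u_2^2)$\\
2&$v,v$&$-4z^2\nu$&$-vA_kbvA_ke-A_kvbA_kve$&$-\frac23z^2\nu(\alpha_2+2\gamma)$\\
3&$v,v$&0&$-A_kvA_lA_kvA_l$&$\frac43z^3\nu$\\\hline
\end{tabular}
\end{center}
With $u_1+u_2=-1$ the sums are
\begin{equation}
\sigma_2=4zu_1+2z-4z^2\nu,\qquad
\sigma_3=\tfrac13z^2u_1^2-z\gamma\big(\tfrac23+u_2\big)-\tfrac23z^2\gamma\nu .
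\label{spin}
\end{equation}

\subsection{The parameter integrals}\label{ints}

Give the scalar lines the parameters $t_1=\rho\xi$ and $\rho(1-\xi)$, and the gluon the parameter $\rho w\eta/\theta$. Here $0<\xi,\theta<1$, $w=\xi(1-\xi)$ and $\eta=1-\theta$. Then $U=\rho^2w/\theta$, and the integrands scale as $\rho^{n-1}$. At $\rho=1$, for both $X$ and $Y$,
\begin{equation}
z=\frac{w\eta}\theta,\qquad\gamma=2w\eta,\qquad \nu=\frac\theta{2w}+2\eta,\qquad u_1=-1-\chi\eta,
\label{param}
\end{equation}
where $\chi=2\xi-1$ and $\chi^2=1-4w$. The two scalar lines of $X$ contribute equally. The $\rho$ integration gives
\begin{align}
\ell_n^{(2)}&=\frac{g_E^2N^2\,\Gamma(n+2-d)}{4(4\pi)^d\,m_E^{2(n+2-d)}}\int_0^1\! d\xi\,w^{1-d/2}\int_0^1\! d\theta\,\theta^{d/2-2}\;W_n,\label{master}\\
W_n&=4f_n^{s}+2f_n^{g}+6\gamma^{n-1}/n!+2\sigma_n ,\nonumber
\end{align}
with $f_n^s=f_n(\xi,u_1)$ and $f_n^g=f_n(z,\chi\eta)$. Terms odd in $\chi$ drop out. Each remaining monomial gives a product of two Beta functions, continued in $d$, and none has a pole at $d=3$.

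Let $[\![\,\cdot\,]\!]$ be $1/\pi$ times the double integral at $d=3$. Then
\[
[\![w^j\theta^k\eta^l]\!]=\frac1{16^j}\binom{2j}{j}\frac{l!}{(k+\frac12)(k+\frac32)\cdots(k+l+\frac12)}\quad(j\ge0),
\]
and the value is zero for $j=-1$. The results are as follows.
\begin{center}\small
\begin{tabular}{|c|l|l|}\hline
term&part even in $\chi$&$[\![\,\cdot\,]\!]$\\\hline
$f_2^s$&$\frac d{12}\nu(1-2w\theta)-\frac16(1+2\chi^2\eta+\chi^2\eta^2)$&$\frac8{15}-\frac{29}{45}=-\frac19$\\
$f_2^g$&$\frac d6\nu z^2(1+2\theta)-\frac13z\chi^2\eta^2$&$-\frac3{20}+\frac1{15}=-\frac1{12}$\\
$\gamma/2$&$w\eta$&$\frac16$\\
$\sigma_2$&$-2z-4\nu z^2$&$1-\frac23=\frac13$\\\hline
$W_2$&&$\frac{19}{18}$\\\hline\hline
$f_3^s$&$\frac d{180}\nu(1-3w\theta-6w^2\eta\theta)$&\\
&$\ -\frac1{60}[(1+\chi^2\eta^2)(1-2w+4w\eta)+2\chi^2\eta(1+4w\eta)]$&$\frac{187}{6300}-\frac{913}{12600}=-\frac{77}{1800}$\\
$f_3^g$&$\frac d{90}\nu z^3(1+3\theta+6\theta^2)-\frac1{30}z^2\chi^2\eta^2(1+4\theta)$&$-\frac{11}{2520}+\frac1{630}=-\frac1{360}$\\
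$\gamma^2/6$&$\frac23w^2\eta^2$&$\frac1{60}$\\
$\sigma_3$&$\frac13z^2(1+\chi^2\eta^2)-\frac43\theta z^2-\frac43\theta\nu z^3$&$\frac{23}{360}+\frac16-\frac{11}{90}=\frac{13}{120}$\\\hline
$W_3$&&$\frac7{50}$\\\hline
\end{tabular}
\end{center}
Therefore
\begin{equation}
\ell_2^{(2)}=\frac{19\,g_E^2N^2}{4608\,\pi^2m_E^2},\qquad
\ell_3^{(2)}=\frac{7\,g_E^2N^2}{12800\,\pi^2m_E^4}=\frac{63}5\,x\,\ell_3^{(1)} .
\end{equation}
This completes the derivation of eqs.~(\ref{two}) and (\ref{c}).

\subsection{Checks}

First, $\ell_2^{(2)}$ is exactly the two loop result of ref.~\cite{gio}.

Second, the spin terms obey a Ward identity. With $\Pi=q+A$, one has $\Pi_i[e^{-z(\Pi^2+2\Sigma)}]_{ij}\Pi_j=\Pi^2e^{-z\Pi^2}$ up to terms containing $D_iF_{ij}$. If we set $v=q$ and $\zeta=1$, then $\sigma_n$ must cancel the last term of eq.~(\ref{nospin}). In that case $u_1=-\gamma/2z$ and $\nu=(2z-\gamma)/4z^2$. Eq.~(\ref{spin}) gives $\sigma_2=-\gamma$ and $\sigma_3=-\gamma^2/4$, as required.

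Third, eq.~(\ref{master}) holds for any $d$, and its poles at $d=4-2\epsilon$ are known independently. The endpoints in $\xi$ give $-1/(30\epsilon)$ in the integral of $f_3^s$. The endpoint $\theta=0$ gives no pole for $f_3^g$ and $2/(15\epsilon)$ for $\sigma_3$. Hence, in four dimensions,
\[
\frac{\ell_3^{(2)}}{\ell_3^{(1)}}=\frac{g^2N}{16\pi^2}\Big(-\frac3{\epsilon_{\rm UV}}+\frac6{\epsilon_{\rm IR}}\Big)+\hbox{finite}.
\]
The first pole is cancelled in $\ell_3^{(1)}\propto1/m^2$ by the usual scalar mass counterterm, $\delta m^2/m^2=-3g^2N/(16\pi^2\epsilon)$. The second implies $\mu\,dc/d\mu=12g^2Nc/(16\pi^2)$, which is the known anomalous dimension of ${\cal O}$~\cite{anom}.

\subsection{The running of $g_M^2$}\label{running}

We now derive the coefficient in eq.~(\ref{rg}). The colour factor is again $N^2$, so we take $N=2$, and we set $g_M=1$. In three dimensions one loop integrals have no logarithmic divergence. Hence only sunset graphs matter, contact terms can be dropped, and the logarithm is read off from the $1/r^3$ term of the position space integrand at $d=3$.

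Let $B_i^a=\frac12\epsilon_{ijk}F^a_{jk}$ and $\{X,Y,Z\}=\epsilon_{ijk}\epsilon^{abc}X_i^aY_j^bZ_k^c$. Then
\[
{\cal L}_M=\tfrac12B^2+\tfrac\kappa6\{B,B,B\},\qquad \kappa=\tfrac32c .
\]
Expand around the uniform field $B_i^a=\delta^{a3}h_i$. The fluctuation $Q$ has components of charge $0,\pm1$. We write formulas for charge $+1$; the others follow from $h\to0$ and $h\to-h$.

For a vector $u$ define the matrix $\hat u_{ij}=-i\epsilon_{ijk}u_k$. With $P=-iD$ we have $[P_i,P_j]=i\epsilon_{ijk}h_k$, and the linearized magnetic field is $\beta=\hat PQ$. The Lagrangian contains
\[
-\tfrac\kappa2\,\beta\cdot\hat h\beta+\tfrac12\{(1-\kappa\hat h)\beta,Q,Q\}+\tfrac\kappa6\{\beta,\beta,\beta\}.
\]
At $\kappa=0$ the ghost and gluon propagators are $G=1/P^2$ and $\Delta=(P^2-2\hat h)^{-1}$. They satisfy $\Delta P=PG$ and $[\hat P,\Delta]=0$, and $\hat P^2=P^2-PP^T-\hat h$. It follows that
\[
E\equiv\langle\beta Q\rangle=\hat P\Delta,\qquad E'\equiv\langle Q\beta\rangle=E,\qquad H\equiv1-\langle\beta\beta\rangle=PGP^T-\hat h\Delta .
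\]
Put $[X,Y,Z]=\epsilon_{ijk}\epsilon_{lmn}X_{il}Y_{jm}Z_{kn}$. The sunset graphs contribute to the effective Lagrangian
\begin{equation}
\sum\int d^3r\,\Big(\tfrac14[H,\Delta,\Delta]-\tfrac12[E,E',\Delta]-\tfrac12(P_iG)\Delta_{ij}(GP_j)+\tfrac\kappa2[H,E,E]\Big).
\label{sun}
\end{equation}
Each factor is a kernel between the two vertices. The sum runs over the six assignments of the charges $+,-,0$ to the lines.

In the first three terms we absorb the factors $1-\kappa\hat h$ and the quadratic insertion into the lines. Denote the coefficient of $\kappa$ by $\delta$. Through order $h^2$, and up to contact terms,
\begin{align*}
\delta\Delta&=E\hat hE=(h\cdot P)\hat P\Delta^2+hh^TG^2,\\
\delta E&=-H\hat hE=-(h\cdot P)PG^2P^T+PGh^T+\hat h^2\hat PG^2,\qquad\delta E'=(\delta E)^\dagger,\\
\delta H&=-H\hat hH=\hat h^2PG^2P^T+PG^2P^T\hat h^2-h^2PG^2P^T .
\end{align*}

The Schwinger phases of the three lines cancel. We remove them, together with a factor $1/4\pi$ per line, and set $|h|=1$, $n=\vec r/r$ and $s=n\cdot h$. To the order needed, the heat kernel in a uniform field gives the non-analytic short distance terms
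\[
G=\frac1r+r^3\Big(\frac1{36}-\frac{s^2}{24}\Big),\qquad G^2=-\frac r2,\qquad G^3=\frac{r^3}{24}.
\]
The operator $P$ acts as $-i\partial+\frac12\vec r\times h$ from the left and as $-i\partial-\frac12\vec r\times h$ from the right. With $R=\hat n\hat h+\hat h\hat n=2s-nh^T-hn^T$, the required kernels at $r=1$ are:
\begin{center}\small
\begin{tabular}{|c|c|c|c|}\hline
&order $h^0$&order $h$&order $h^2$\\\hline
$\Delta$&$1$&$-\hat h$&not needed\\
$PG,\ GP$&$in$&$\pm\frac12n\times h$&not needed\\
$E$&$i\hat n$&$\frac i2R$&$\frac i{24}[(s^2-2)\hat n-10s\hat h]$\\
$H$&$1-3nn^T$&$\frac12s\hat n-\hat h$&$n\cdot Hn=\frac56-\frac34s^2$\\
$\delta\Delta$&0&$\frac12(\hat h-s\hat n)$&$-\frac12-\frac14sR$\\
$\delta E+\delta E'$&0&$-is(1-3nn^T)$&$\frac i2[s\hat h+(1-s^2)\hat n]$\\
$\delta H$&0&0&$\tr\delta H=s^2$\\\hline
\end{tabular}
\end{center}
The charge sum gives a factor $4$ when one line is taken at order $h^2$, and $-2$ when two lines are taken at order $h$. The brackets follow from
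\begin{gather*}
[X,Y,1]=\tr X\,\tr Y-\tr XY,\qquad [Z,\hat u,\hat w]=-u\cdot(Z+Z^T)w,\\
[1-3nn^T,R,R]=-2-14s^2 .
\end{gather*}
The coefficients of $\kappa h^2/(4\pi r)^3$ in eq.~(\ref{sun}) are:
\begin{center}\small
\begin{tabular}{|l|l|r|}\hline
term&value&$s^2\to\frac13$\\\hline
$\frac12[H,E,E]$&$\frac12\big[4(\frac53-\frac32s^2)+8(\frac13+\frac32s^2)-4(1-s^2)-(1+7s^2)\big]$&$8/3$\\
$\frac14[\delta H,\Delta,\Delta]$&$2s^2$&$2/3$\\
$\frac12[H,\delta\Delta,\Delta]$&$\frac12\big[4s^2-2(1-s^2)-2(1-s^2)\big]$&$-2/3$\\
$-\frac12[\delta E+\delta E',E,\Delta]$&$-\frac12\big[4+4s^2+8s^2\big]$&$-4$\\
$-\frac12[E,E,\delta\Delta]$&$-\frac12\big[-4+2(1-s^2)\big]$&$4/3$\\
ghost&$-\frac12\big[2-(1-s^2)\big]$&$-2/3$\\\hline
sum&&$-2/3$\\\hline
\end{tabular}
\end{center}
Cutting off at $r=1/\Lambda$, the divergence is $-\frac23\kappa h^2\ln\Lambda/(16\pi^2)=-c\,h^2\ln\Lambda/(16\pi^2)$. It must be compensated by the tree term $h^2/(2g_M^2)$. Restoring $g_M$, this gives $\mu\,d(g_M^{-2})/d\mu=g_M^4c/(8\pi^2)$, which is eq.~(\ref{rg}) at $N=2$. It agrees with refs.~\cite{lss,york}, whose coefficient ${\cal C}_3$ equals $-cT/(4N)$.

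\section{Conclusions}

Eq.~(\ref{main}) carries the magnetic coupling to relative order $g^4\ln g$. To see what this means for observables, let $M$ be a magnetic screening mass or the square root of the spatial string tension. At $\mu=g_M^2N$, dimensional analysis in MQCD gives $M=a_0g_M^2(1+a_1g_M^6c+\dots)$. The non-perturbative numbers $a_0$ and $a_1$ depend only on $N$ and on the observable. At this scale $L=\ln(8\pi x)+O(x)$, so that
\begin{equation}
\frac M{a_0g_E^2}=1-\frac x3-\Big(\frac{17}{18}+\frac{4\lambda}3\Big)x^2+\Big[\frac4{45}\ln\frac1x+k_3\Big]x^3
+\Big[\Big(\frac{676}{675}+\frac{16\lambda}{15}\Big)\ln\frac1x+k_4\Big]x^4+\dots
\end{equation}
The constants $k_3$ and $k_4$ contain $a_1$, but the logarithms are the same for every $M$. By eq.~(\ref{c}), $k_4$ needs no non-perturbative input beyond what already enters $k_3$. It does need $z_4$, and hence a genuine four loop calculation, for which eq.~(\ref{poles}) provides a test.

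For an idea of the sizes, take $N=3$, $m_E=gT$ and $g_E^2=g^2T=2.7\,T$, the value used in ref.~\cite{gio} at $2T_c$. Then $x\simeq0.1$. The two loop correction more than doubles $c$, so the one loop estimate of the $F^3$ term is unreliable at such temperatures. The four loop logarithm is accordingly as large as the three loop one. Both are nevertheless small: each changes $g_M^2$ by about one part in $10^4$ per unit of $L$.

\end{document}
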